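\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\dfn#1{{\em #1}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Slopes and destabilization]{Slopes and destabilization:\\ a short construction of non-destabilizable\\ planar open books of the tight 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etnyre and Li showed that for every $n\geq 5$ the tight contact structure on $S^3$ is supported by a planar open book with $n$ binding components that does not destabilize. We give a short proof with new examples. Their monodromies are products of Dehn twists about convex curves in a disk with holes, and destabilization is ruled out by counting curves and multiplying three $2\times 2$ matrices. We also shorten the proof that the bound $5$ is sharp.
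\end{abstract}

\maketitle

\section{Introduction}

Plumbing positive Hopf bands onto a disk produces open books that support the tight contact structure on $S^3$. Baader and Ishikawa \cite{BI} asked whether some Hopf band can be deplumbed from every quasipositive fiber surface other than the disk. Equivalently, does every non-trivial open book for the tight $S^3$ destabilize? Genus two examples of Baker, Etnyre and Van Horn-Morris \cite{BEV} and of Wand show that it need not; see the introduction of \cite{EL}. For planar pages the question was settled by Etnyre and Li. The purpose of this note is to give a simpler proof of their main theorem.

\begin{theorem}[Etnyre--Li \cite{EL}]\label{thm1}
For every $n\geq 5$, the tight contact structure on $S^3$ is supported by a planar open book with $n$ binding components that does not destabilize.
\end{theorem}

We also give a shorter proof of their complementary result.

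\begin{theorem}[Etnyre--Li \cite{EL}]\label{thm2}
Every planar open book with $2$, $3$ or $4$ binding components that supports the tight contact structure on $S^3$ destabilizes.
\end{theorem}

The proof of Theorem~\ref{thm1} in \cite{EL} caps off boundary components to reach annuli and two different four-holed spheres. The two $3$--manifolds arising from the latter are identified by Kirby calculus as surgeries on knots. They are then distinguished from $L(2,1)$, one by Moser's classification of surgeries on torus knots and the other by a presentation of its fundamental group.

We choose the examples so that a single four-holed sphere suffices, and we never identify the capped off manifold. A stabilization of this page must move some non-peripheral curve to a curve that meets it at most $4$ times. Our monodromy acts on slopes by the matrix
\[
\begin{pmatrix}-19&30\\12&-19\end{pmatrix},
\]
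which shows at once that every such curve meets its image at least $12$ times. The argument needs no Kirby moves, classification of surgeries, fundamental groups, arc complexes or right veering. Contact geometry enters only through the standard facts that a positive monodromy supports a tight structure and that $S^3$ has only one.

Several ideas are taken from \cite{EL}: capping off, the count on the annulus in Lemma~\ref{lem:annulus}, and the use of extra holes with boundary twists to raise $n$. The $2$--sphere in Lemma~\ref{lem:S3} plays the role of the handle slide by which Etnyre and Li recognize $S^3$. The action on slopes is classical \cite[Section~2.2.5]{FM}, and such matrices have been used to study open books on the four-holed sphere by Oba \cite{Oba} and Park \cite{Park}. Right veering, non-destabilizable open books with that page, supporting overtwisted structures, were found by Lekili \cite{Lekili} and Lisca \cite{Lisca}. Twists about convex curves are the generators used in \cite{MM}.

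Our proof of Theorem~\ref{thm2} is not elementary. Like the original, it starts from theorems of Wendl and Eliashberg. In the one difficult case, \cite{EL} constructs an incompressible surface and applies Property~R; we use a dihedral quotient and the Gordon--Luecke theorem. None of this is needed for Theorem~\ref{thm1}.

\section{Background and conventions}

This section collects standard facts about open books and about curves on the four-holed sphere. Maps are composed from right to left. The right handed Dehn twist $\tau_\gamma$ makes an arc crossing $\gamma$ turn to the right, and $\iota$ denotes geometric intersection number.

\subsection{Open books and stabilizing arcs}\label{ssec:obd}
We write $M_{(\Sigma,\phi)}$ for the $3$--manifold with page $\Sigma$ and monodromy $\phi$; see \cite{Etnyre} for the basic theory. In particular, $M_{(\Sigma,\mathrm{id})}$ is $\Sigma\times(\R/2\Z)$ with the circle over each point of $\partial\Sigma$ collapsed to a point.

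Suppose $\phi=\tau_{\gamma_1}\cdots\tau_{\gamma_m}$, and place $\gamma_1,\dots,\gamma_m$ in this order on distinct pages of $M_{(\Sigma,\mathrm{id})}$. Then $M_{(\Sigma,\phi)}$ is obtained by an integer surgery on this link, and omitting the surgery on one component has the effect of omitting its twist. The corresponding $2$--handles, attached to $\Sigma\times D^2$, give a Lefschetz fibration with boundary $M_{(\Sigma,\phi)}$. If the $\gamma_j$ are non-zero in homology, this is a Stein filling of the supported contact structure, which is therefore tight \cite{Giroux, Etnyre}. The tight contact structure on $S^3$ is unique \cite{El92}.

A properly embedded arc $a\subset\Sigma$ is a \dfn{stabilizing arc} if, up to isotopy rel boundary,
\begin{equation}\label{eq:stab}
\phi=\phi'\tau_\alpha,
\end{equation}
where $\phi'$ is the identity near $a\cup\partial\Sigma$ and $\alpha$ is a simple closed curve that crosses $a$ exactly once. This says precisely that $(\Sigma,\phi)$ is a positive stabilization whose $1$--handle has co-core $a$. So an open book \dfn{destabilizes} if and only if it has a stabilizing arc. Cutting $\Sigma$ along $a$ and using $\phi'$ as monodromy gives an open book for the same manifold. (Negative stabilizations are overtwisted and will not concern us.)

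\begin{lemma}\label{lem:easy}
Let $\phi$ be a product of right handed Dehn twists. If an arc $a$ crosses one of the twist curves exactly once and misses the others, then $a$ is a stabilizing arc. The destabilization is obtained by cutting along $a$ and omitting that twist.
\end{lemma}

\begin{proof}
Write $\phi=f\tau_\gamma g$, where $f$ and $g$ are the identity near $a$. Then $\phi=fg\,\tau_{g^{-1}(\gamma)}$, and $g^{-1}(\gamma)$ crosses $a$ once.
\end{proof}

\subsection{Slopes on the four-holed sphere}\label{ssec:slopes}
Let $P$ be the four-holed sphere. Its interior is $(\R^2\setminus\Z^2)/G$, where $G$ is the group of maps $u\mapsto\pm u+2m$ with $m\in\Z^2$. We call a simple closed curve \dfn{non-peripheral} if it has two boundary components on each side. The isotopy classes of such curves correspond to primitive vectors $v\in\Z^2$ up to sign. The curve $\beta_v$ is the image of a line in direction $v$ that misses $\Z^2$. It also bounds a neighborhood of the image of any segment from a lattice point $m$ to $m+v$. We have
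\begin{equation}\label{eq:slopes}
\iota(\beta_v,\beta_w)=2|\det(v,w)|,\qquad
\tau_{\beta_v}(\beta_w)=\beta_{w+2\det(v,w)v}.
\end{equation}
Both formulas come from the torus $\R^2/2\Z^2$, where $\beta_v$ lifts to two parallel curves; see \cite[Section~2.2.5]{FM}. Twists about all other curves fix each class $\beta_w$. It follows that for every simple closed curve $\alpha$,
\begin{equation}\label{eq:square}
\iota(\beta_w,\tau_\alpha(\beta_w))=\iota(\alpha,\beta_w)^2.
\end{equation}

\section{Capping off and destabilization}\label{sec:cap}

In this section we give two necessary conditions for a stabilizing arc $a$ on a planar page. Since $a$ meets a closed curve once, it is non-separating, so it joins two \emph{different} boundary components. If we cap off any of the other boundary components with disks, then \eqref{eq:stab} still holds on the new surface. Hence \emph{$a$ is still a stabilizing arc after capping off}.

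\begin{lemma}\label{lem:annulus}
Let $\Sigma$ be planar and $\phi=\tau_{\gamma_1}\cdots\tau_{\gamma_m}$. If a stabilizing arc joins the boundary components $c$ and $c'$, then exactly one of the $\gamma_j$ separates $c$ from $c'$.
\end{lemma}

\begin{proof}
Cap off everything except $c$ and $c'$. The page becomes an annulus and the monodromy becomes $\tau^k$, where $\tau$ is the twist about the core and $k$ is the number of $\gamma_j$ separating $c$ from $c'$. In \eqref{eq:stab}, the curve $\alpha$ is now the core, and $\phi'$ is supported in a disk, so it is isotopic to the identity. Thus $\tau^k=\tau$ and $k=1$.
\end{proof}

\begin{lemma}\label{lem:four}
If $(P,\phi)$ has a stabilizing arc, then $\iota(\beta,\phi(\beta))\leq 4$ for some non-peripheral curve $\beta$.
\end{lemma}

\begin{proof}
Let $a$, $\alpha$ and $\phi'$ be as in \eqref{eq:stab}. Let $\beta$ be the frontier of a thin neighborhood of the union of $a$ and the two boundary components that it joins. Then $\beta$ is non-peripheral, is fixed by $\phi'$, and meets $\alpha$ in two points. By \eqref{eq:square},
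\[
\iota(\beta,\phi(\beta))=\iota(\beta,\tau_\alpha(\beta))=\iota(\alpha,\beta)^2\leq 4.\qedhere
\]
\end{proof}

\section{Non-destabilizable planar open books of $S^3$}

We now prove Theorem~\ref{thm1}. Fix $n\geq5$. On the unit circle in $\C$ take the points
\[
z_1=-1,\qquad z_2=-i,\qquad z_3=1,\qquad z_4=i,
\]
and further distinct points $z_5,\dots,z_{n-1}$ in the open second quadrant (none if $n=5$). Let $\Sigma_n$ be the disk $|z|\leq2$ with a very small open disk removed around each $z_j$. Call the outer boundary component $c_0$, and the one around $z_j$ call $c_j$.

For a set $I\subset\{1,\dots,n-1\}$, let $\gamma_I$ be the boundary of a small convex neighborhood of the convex hull of $\bigcup_{j\in I}c_j$, and put $\tau_I=\tau_{\gamma_I}$. We drop braces and commas from subscripts. Let $r_j$ be the radial segment from $c_j$ out to $c_0$. It crosses $\gamma_I$ once if $j\in I$, and misses $\gamma_I$ otherwise. Set $J=\{1,\dots,n-1\}\setminus\{2\}$ and
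\begin{equation}\label{eq:phi}
\phi_n=(\tau_5\cdots\tau_{n-1})\,\tau_J\,\tau_{13}\,\tau_{23}\,\tau_{24}.
\end{equation}
Figure~\ref{fig} shows the case $n=5$, in which there are just four twists.

\begin{figure}[htb]
\begin{tikzpicture}[scale=1.3,font=\small]
\draw[thick] (0,0) circle (2);
\draw[blue] (-1,0.18)--(1,0.18) arc (90:-90:0.18) -- (-1,-0.18) arc (270:90:0.18);
\draw[green!50!black,rotate=90] (-1,0.18)--(1,0.18) arc (90:-90:0.18) -- (-1,-0.18) arc (270:90:0.18);
\draw[red,rotate=45] (-0.707,-0.447)--(0.707,-0.447) arc (90:-90:0.26) -- (-0.707,-0.967) arc (270:90:0.26);
\draw (-1,-0.34)--(1,-0.34) arc (-90:45:0.34) -- ++(-1,1) arc (45:135:0.34) -- ++(-1,-1) arc (135:270:0.34);
\foreach \t in {0,90,180,270} {\draw[thick,fill=white] (\t:1) circle (0.1);}
\node at (-1.58,0) {$c_1$};
\node at (0,-1.48) {$c_2$};
\node at (1.58,0) {$c_3$};
\node at (0,1.52) {$c_4$};
\node at (-1.62,1.62) {$c_0$};
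\node at (0.95,0.9) {$\gamma_J$};
\node[blue] at (-0.52,0.34) {$\gamma_{13}$};
\node[red] at (0.92,-0.86) {$\gamma_{23}$};
\node[green!50!black] at (-0.5,-0.66) {$\gamma_{24}$};
\begin{scope}[xshift=4.6cm]
\begin{scope}
\clip (0,0) circle (2);
\fill[gray!25] (-2,-0.5) rectangle (2,0);
\end{scope}
\draw[thick] (0,0) circle (2);
\draw (-2,0)--(2,0);
\draw (-1.936,-0.5)--(1.936,-0.5);
\foreach \t in {0,90,180,270} {\draw[thick,fill=white] (\t:1) circle (0.1);}
\node at (-1.55,0.16) {$r_1$};
\node at (1.55,0.16) {$r_3$};
\node at (0,0.16) {$s$};
\node at (0.9,-0.68) {$t$};
\node at (0,-0.26) {$Q$};
\end{scope}
\end{tikzpicture}
\caption{Left: the page $\Sigma_5$ and the four twist curves. For larger $n$, the extra holes lie between $c_4$ and $c_1$, inside $\gamma_J$. Right: the disk $Q$ used in Lemma~\ref{lem:S3}.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:S3}
The contact manifold supported by $(\Sigma_n,\phi_n)$ is the tight $S^3$.
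\end{lemma}

\begin{proof}
The monodromy is a product of right handed twists, so by Subsection~\ref{ssec:obd} we need only identify the manifold.

Let $\psi$ be the product \eqref{eq:phi} with $\tau_{23}$ omitted. Apply Lemma~\ref{lem:easy} to $\psi$ and the arcs $r_2,r_4,r_1,r_5,\dots,r_{n-1}$ in turn. Each arc meets just one of the curves still present, namely $\gamma_{24},\gamma_J,\gamma_{13},\gamma_5,\dots,\gamma_{n-1}$ respectively. What remains is an annulus with trivial monodromy. Hence $M_{(\Sigma_n,\psi)}=S^2\times S^1$, and $M_{(\Sigma_n,\phi_n)}$ is an integer surgery on the knot $\gamma_{23}$ in this manifold. We will find a sphere that meets this knot once.

Let $s$ be the segment of the real axis from $c_1$ to $c_3$, let $t$ be the chord $\im z=-\frac12$, and let
\[
Q=\Sigma_n\cap\{-\tfrac12\leq\im z\leq0\}.
\]
This is a disk whose boundary consists of the disjoint arcs $r_1,s,r_3,t$ and four arcs of $\partial\Sigma_n$. In $M_{(\Sigma_n,\mathrm{id})}$ consider
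\[
S=\big(Q\times\{0,1\}\big)\cup\big((s\cup t)\times[0,1]\big)\cup\big((r_1\cup r_3)\times[1,2]\big).
\]
The two copies of $Q$ are joined along four arcs of the binding, so they form a four-holed sphere. The other four pieces are disjoint disks filling its holes. Thus $S$ is an embedded $2$--sphere.

In the surgery description of Subsection~\ref{ssec:obd}, put $\gamma_5,\dots,\gamma_{n-1},\gamma_J,\gamma_{13}$ on pages at levels in $(0,1)$, and put $\gamma_{23},\gamma_{24}$ at levels in $(1,2)$. The curves of the first group miss $s\cup t$. The curve $\gamma_{24}$ misses $r_1\cup r_3$, and $\gamma_{23}$ crosses $r_1\cup r_3$ once. So $S$ survives in $M_{(\Sigma_n,\psi)}$, where it meets $\gamma_{23}$ transversely in one point.

A regular neighborhood of $S\cup\gamma_{23}$ is a punctured $S^2\times S^1$ in which $\gamma_{23}$ is $\{\mathrm{pt}\}\times S^1$. Its complement is a ball, because $S^2\times S^1$ is prime. Hence $\gamma_{23}$ is the knot $\{\mathrm{pt}\}\times S^1\subset S^2\times S^1$, on which every integer surgery gives $S^3$.
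\end{proof}

It remains to exclude stabilizing arcs.

\begin{lemma}\label{lem:outer}
No stabilizing arc of $(\Sigma_n,\phi_n)$ has an endpoint on $c_0$, or on $c_j$ with $j\geq5$.
\end{lemma}

\begin{proof}
For $k\geq1$, let $\delta_k$ be the curve $\gamma_{13}$ if $k=1,3$, the curve $\gamma_{24}$ if $k=2,4$, and the curve $\gamma_k$ if $k\geq5$. It encloses $c_k$. Then $c_0$ is separated from $c_k$ by $\delta_k$, and also by $\gamma_J$ (if $k\neq2$) or $\gamma_{23}$ (if $k=2$). For $j\geq5$ and $k\neq0,j$, the component $c_j$ is separated from $c_k$ by both $\delta_k$ and $\gamma_j$. In every case there are two separating curves, so Lemma~\ref{lem:annulus} applies.
\end{proof}

\begin{lemma}\label{lem:inner}
No stabilizing arc of $(\Sigma_n,\phi_n)$ has both endpoints on $c_1\cup c_2\cup c_3\cup c_4$.
\end{lemma}

\begin{proof}
Cap off all the other boundary components, obtaining an open book $(P,\widehat\phi)$. It suffices to show that this has no stabilizing arc. In $P$ the curves $\gamma_j$ with $j\geq5$ bound disks, and $\gamma_J$ is parallel to $c_2$. So $\widehat\phi$ acts on isotopy classes of curves as $\tau_{13}\tau_{23}\tau_{24}$.

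Identify $P$ with the model of Subsection~\ref{ssec:slopes}, preserving orientation, so that the unit disk corresponds to the square $[0,1]^2$ and $z_2,z_3,z_4,z_1$ correspond to $(0,0),(1,0),(1,1),(0,1)$. Then
\[
\gamma_{13}=\beta_{(1,-1)},\qquad\gamma_{23}=\beta_{(1,0)},\qquad\gamma_{24}=\beta_{(1,1)}.
\]
By \eqref{eq:slopes} we have $\widehat\phi(\beta_w)=\beta_{Fw}$, where
\[
F=\begin{pmatrix}3&2\\-2&-1\end{pmatrix}
\begin{pmatrix}1&2\\0&1\end{pmatrix}
\begin{pmatrix}-1&2\\-2&3\end{pmatrix}
=\begin{pmatrix}-19&30\\12&-19\end{pmatrix}.
\]
For any primitive vector $w=(x,y)$,
\[
\iota(\beta_w,\widehat\phi(\beta_w))=2|\det(w,Fw)|=12\,|2x^2-5y^2|\geq12,
\]
since $\sqrt{5/2}$ is irrational. By Lemma~\ref{lem:four}, there is no stabilizing arc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The open book $(\Sigma_n,\phi_n)$ is planar and has $n$ binding components. It supports the tight $S^3$ by Lemma~\ref{lem:S3}, and it has no stabilizing arc by Lemmas~\ref{lem:outer} and~\ref{lem:inner}.
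\end{proof}

\section{Destabilizable planar open books of $S^3$}

In this section we prove Theorem~\ref{thm2}, using three published results.
\begin{enumerate}
\item Every planar open book supporting a Stein fillable contact structure has monodromy a product of right handed Dehn twists \cite[Corollary~2]{Wendl}.
\item Every Stein filling of $S^3$ is diffeomorphic to the $4$--ball \cite{El90}.
\item Non-trivial Dehn surgery on a non-trivial knot in $S^3$ never gives $S^3$ \cite{GL}.
\end{enumerate}
The reduction to the last case below follows \cite{EL}; compare also \cite{Oba}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $(\Sigma,\phi)$ be such an open book, with $k+1$ binding components. By (1), $\phi$ is a product of right handed twists. We discard curves that bound disks; the others are non-zero in homology because $\Sigma$ is planar. By (2), the associated Lefschetz fibration is a ball. Its $H_1$ and $H_2$ vanish, so the twist curves form a basis of $H_1(\Sigma;\Z)$. In particular there are $k$ of them.

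\smallskip
\noindent
\textbf{Case 1}: all but at most one of the curves are boundary parallel. Then the curves can be made disjoint, and they cut $\Sigma$ into $k+1$ regions. A region missing $\partial\Sigma$ would give a relation among them in homology, so each region contains a boundary component. An arc joining the boundary components of two adjacent regions, and crossing only the curve between them, once, is stabilizing by Lemma~\ref{lem:easy}.

\smallskip
Otherwise $\Sigma=P$ and at least two curves are non-peripheral. The class of $\beta_v$ in $H_1(P;\Z/2)$ depends only on $v$ modulo $2$, and the three classes that occur sum to zero. Hence
\[
\phi=\tau_\delta\,\tau_{\beta_v}\tau_{\beta_w},
\]
where $\delta$ is parallel to a boundary component $c$ and $v\not\equiv w\pmod 2$. Thus $d=|\det(v,w)|$ is odd.

\smallskip
\noindent
\textbf{Case 2}: $d=1$. After a change of basis, $v=(1,0)$ and $w=(0,1)$. A side of the unit square that does not end on $c$ misses $\delta$ and crosses $\beta_v\cup\beta_w$ once. It is stabilizing by Lemma~\ref{lem:easy}.

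\smallskip
\noindent
\textbf{Case 3}: $d\geq3$. We show that this cannot happen. Capping off $c$ performs surgery on the knot $c\subset S^3$ along the slope of the pages. It leaves a pair of pants with one twist about each of two different boundary components, which is an open book for $S^3$ by Lemma~\ref{lem:easy}. By (3), $c$ is unknotted.

Let $N$ be the manifold with page $P$ and monodromy $\tau_{\beta_v}\tau_{\beta_w}$. It is obtained from $S^3$ by surgery on $\delta$, which is isotopic to $c$, so $\pi_1(N)$ is cyclic. Now $N$ bounds the Lefschetz fibration $X$ with vanishing cycles $\beta_v$ and $\beta_w$. As $X$ has no handles of index above $2$, the group $\pi_1(N)$ surjects onto
\[
\pi_1(X)=\pi_1(P)/\langle\!\langle\beta_v,\beta_w\rangle\!\rangle .
\]
The covering of Subsection~\ref{ssec:slopes} gives a surjection $\pi_1(P)\to G$ that sends $\beta_v$ and $\beta_w$ to the translations by $\pm2v$ and $\pm2w$. So $\pi_1(X)$ surjects onto
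\[
G/\langle 2v,2w\rangle\cong(\Z/d)\rtimes\{\pm1\}.
\]
(This is the classical dihedral quotient of a two-bridge knot group.) For $d\geq3$ this group is not cyclic, a contradiction.
\end{proof}

\end{document}
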